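\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\br}{\mathbf r}
\newcommand{\bx}{\mathbf x}
\newcommand{\be}{\mathbf e}
\newcommand{\cG}{\mathcal G}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Distance-independent coupling between ballistic exciton-polariton condensates through holographic pumping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shaping the pump spots of ballistic exciton-polariton condensates strengthens their coupling, but for any fixed shape the coupling still decays as $d^{-1/2}e^{-d/\ell_0}$ with the distance $d$. We show that a subthreshold hologram, written around the spots by the same nonresonant beam, removes both factors. Working analytically in the low-density regime of the generalized Gross-Pitaevskii model, we give an explicit pattern of confocal elliptical fringes that brings the normalized dissipative coupling arbitrarily close to its absolute maximum at arbitrarily large distance. For weak fringes we find the optimal pattern and show that all couplings in a network can be set independently. For single-mode spots, including those in a honeycomb lattice, the resulting threshold reduction and spectral coherence below threshold stay finite as the spacing grows.
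\end{abstract}

\maketitle

\section{Introduction}

Condensates of exciton-polaritons (hereafter {\it polaritons}) were first observed as single objects in planar microcavities~\cite{Kasprzak}. They are now routinely arranged into optically written networks, where they exchange ballistically propagating particles and lock their phases~\cite{Topfer20,Topfer21}. Such networks serve as spin simulators~\cite{Berloff} and are candidates for analog computing~\cite{Kavokin}.

A basic obstacle is that little of the outflow of one condensate reaches another. Wang, Lagoudakis, and Sigurdsson~\cite{Wang22} showed numerically that triangular spots aim the outflow at nearest neighbors, which lowers the threshold and improves the coherence of a honeycomb lattice by about $36\%$. Lens-shaped spots~\cite{Wang21} have since focused the outflow up to $25\,\mu$m away in experiment~\cite{Aristov}. Additional pumps can amplify or guide the part of the outflow that they intercept~\cite{Wertz,Schmutzler}, and barriers or dissipative gates can tune individual bonds~\cite{Alyatkin,Kalinin}. Schemes for arbitrary long-range links rely on external mirrors~\cite{Liang} or on waveguide networks~\cite{Dini}.

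Here we tailor the pump {\it around} the spots. In the model of Ref.~\cite{Wang22}, we first show that the spot shape changes only the prefactor of a coupling that decays with distance. We then prove that a subthreshold hologram makes the coupling independent of distance. Its advantage over triangles, lenses, or any other fixed shape is therefore unbounded. The hologram approaches the absolute limit on the normalized dissipative coupling (Result 1), can be optimized and programmed (Result 2), lowers the threshold (Result 3), and sustains spatial coherence (Result 4).

The optical ingredients have a long history. They are the coupled-wave theory of thick holograms~\cite{Kogelnik}, holographic interconnects~\cite{Psaltis,Mossberg}, refocusing between the foci of an ellipse~\cite{Manoharan}, and the Borrmann effect, in which absorption is confined to the nodes of a standing wave~\cite{Borrmann}. The closest work outside polaritonics is the numerical inverse design of dielectrics around two quantum emitters~\cite{Bennett,Miguel}. It uses the same first-order variation of the Green function as our Result 2, and Ref.~\cite{Miguel} reaches maximal dissipative coupling numerically. Our contribution is a set of explicit designs, with proofs valid at arbitrarily large distance, for a medium controlled by a single nonnegative pump that ties gain to blueshift.

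\section{Holographic pump shapes for polariton condensation}

The condensate wavefunction $\Psi$ and the reservoir density $n_X$ obey~\cite{Wouters07,Wang22}
\begin{align}
i\hbar\partial_t\Psi&=\Big\{-\frac{\hbar^2\nabla^2}{2m}+\alpha|\Psi|^2
+G\Big[n_X+\frac{\eta P}{\Gamma_X}\Big]+\frac{i\hbar}{2}(Rn_X-\gamma)\Big\}\Psi,\\
\partial_tn_X&=-(\Gamma_X+R|\Psi|^2)n_X+P(\br).
\end{align}
Here $P$ is the pump, $m$ the polariton mass, $\alpha$ and $G$ the interaction strengths, $R$ the scattering rate, $\gamma$ and $\Gamma_X$ the decay rates, and $\eta$ the weight of inactive excitons. We work in the low-density regime, which determines the threshold exactly. We measure energy in units of $\hbar\gamma/2$, length in units of $(\hbar/m\gamma)^{1/2}$, and the pump in units of the homogeneous threshold, $p=RP/\gamma\Gamma_X$. Then
\begin{equation}
i\partial_t\Psi=H\Psi,\qquad H=-\nabla^2+c\,p(\br)-i,\qquad c=a+i,
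\end{equation}
with $a=2(1+\eta)G/\hbar R>0$. The parameters of Ref.~\cite{Wang22} give $a=2.4$, $|c|=2.6$, and a length unit of $3.6\,\mu$m.

The pump consists of $N$ spots and a background,
\begin{equation}
p=Q\sum_{n=1}^N s_n(\br)+p_b(\br),\qquad p_b=1-\delta+\delta\,h(\br).
\end{equation}
Each $s_n\ge0$ is bounded and supported in a fixed-size region around $\br_n$, and $Q$ is the spot power density. The real function $h$ is the hologram. We require $p_b\ge0$ and $\sup h<1$, so the background is below threshold everywhere. Conventional pumping, including that of Refs.~\cite{Wang22,Wang21,Aristov}, is the case $\delta=1$, $h=0$.

At a real energy $E=z+a(1-\delta)$, propagation through the background is described by
\begin{equation}
\cG_h=(-\nabla^2-z-i\delta+c\delta h)^{-1},\qquad
\|\cG_h\|\le\frac{1}{\delta(1-\sup h)}.\label{res}
\end{equation}
The bound holds because $\im\cG_h^{-1}=-\delta(1-h)$. The kernel of $\cG_0$ is $G_0(r)=\frac i4H_0^{(1)}(\kappa r)$, where $\kappa^2=z+i\delta$ and $\im\kappa>0$. For every real $z$,
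\begin{equation}
|G_0(r)|\le\frac{e^{-r\im\kappa}}{\sqrt{8\pi|\kappa|r}},\qquad
\delta\int|G_0|^2d\br=\frac1{4\pi}\int_0^\infty\frac{\delta\,du}{(u-z)^2+\delta^2}\le\frac14.\label{kernel}
\end{equation}
The first is the standard bound on the Hankel function, and the second is Plancherel's theorem.

A stationary mode satisfies $\Psi=\sum_n\cG_hj_n$, where $j_n=-cQs_n\Psi$ is the source on spot $n$. A source radiating at wavenumber $k$ has, in the direction $\be$, the far-field amplitude
\begin{equation}
f_n(\be)=\frac{e^{i\pi/4}}{\sqrt{8\pi k}}\int e^{-ik\be\cdot\mathbf y}j_n(\br_n+\mathbf y)\,d\mathbf y .
\end{equation}
From now on the $j_n$ are fixed square-integrable source profiles, such as those of the isolated condensates. We normalize them to unit outflow, $k\oint|f_n|^2d\be=1$. With the notation $(f,g)=\int fg\,d\br$, we define
\begin{equation}
Z_{nm}=(j_n,\cG_hj_m),\qquad
\Gamma_{nm}=\int(1-p_b)(\cG_hj_n)^*\cG_hj_m\,d\br
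=\frac{(j_n^*,\cG_hj_m)-(j_m^*,\cG_hj_n)^*}{2i}.\label{Z}
\end{equation}
The coupling $Z_{nm}$ is the field that condensate $m$ delivers to condensate $n$. The matrix $\Gamma$ gives the loss rate of any superposition of the condensates, and $\Gamma_{12}$ is their dissipative coupling~\cite{Aleiner}. The Cauchy-Schwarz inequality sets an absolute limit for all spots and all subthreshold backgrounds:
\begin{equation}
\beta=\frac{|\Gamma_{12}|}{\sqrt{\Gamma_{11}\Gamma_{22}}}\le1.\label{limit}
\end{equation}

We study distant spots by letting $\delta\to0$ with
\begin{equation}
z=k^2+\delta\omega,\qquad \ell=2k/\delta,\qquad \br_n=\ell\bx_n,\label{scaling}
\end{equation}
while $k$, the spot shapes, and the distinct points $\bx_n$ stay fixed. Thus $\ell$ is the decay length in the background. Two spots are a distance $d=D\ell\to\infty$ apart, where $D=|\bx_1-\bx_2|$. The symbol $o(1)$ refers to this limit unless stated otherwise. Rescaling lengths shows that the large parameter is really $k\ell$, so the same limit is reached at fixed $\delta$ by shrinking the spots.

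For a field $\Phi$ we write $\widetilde\Phi(\bx)=\ell\sqrt\delta\,\Phi(\ell\bx)$ and $\|\Phi\|_\delta=\sqrt\delta\|\Phi\|=\|\widetilde\Phi\|$, where $\|\cdot\|$ is the $L^2$ norm. Let $\rho_n=|\bx-\bx_n|$ and $\be_n=(\bx-\bx_n)/\rho_n$. Since $\kappa=k+(\omega+i)/\ell+O(\delta^2)$, the outflow $\phi_n=\cG_0j_n$ obeys
\begin{equation}
\widetilde\phi_n=u_ne^{i\omega\rho_n+i\vartheta_n}+o(1),\qquad
u_n=\sqrt{2k/\rho_n}\,|f_n(\be_n)|e^{-\rho_n},\qquad
\vartheta_n=k\ell\rho_n+\arg f_n(\be_n),\label{far}
\end{equation}
with $\|u_n\|=1$. This holds pointwise by the asymptotics of the Hankel function. It also holds in $L^2$, uniformly for bounded $\omega$, because Eq.~\eqref{kernel} supplies the dominating function $C\rho_n^{-1/2}e^{-\rho_n/2}$.

The phases $\vartheta_n$ behave as independent uniform variables, in the following sense.

{\it Averaging lemma.} For integrable $v$, and for Riemann integrable $F$ that is $2\pi$-periodic in each argument and has mean $\langle F\rangle$,
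\begin{equation}
\lim_{|\boldsymbol\xi|\to\infty}\int v\,e^{i\sum_n\xi_n\rho_n}d\bx=0,\qquad
\lim_{\delta\to0}\int v\,F(\vartheta_1,\dots,\vartheta_N)\,d\bx=\langle F\rangle\int v\,d\bx.\label{avg}
\end{equation}

{\it Proof.} Pass to a subsequence on which $\boldsymbol\xi/|\boldsymbol\xi|\to\boldsymbol\xi^0$. The function $\sum_n\xi^0_n\rho_n$ is real analytic away from the $\bx_n$. It is not constant, since it has a conical point wherever $\xi_n^0\ne0$, so its critical set has measure zero. Approximate $v$ in $L^1$ by a smooth function with compact support that avoids this set and the $\bx_n$. One integration by parts then gives $O(1/|\boldsymbol\xi|)$, which proves the first limit. The second limit follows for trigonometric polynomials. For real $F$ and $v\ge0$ it follows by squeezing $F$ between two such polynomials, and in general by linearity. $\square$

\section{Refocusing the polariton outflow}

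Consider first what spot shaping alone can do. For $h=0$ and spots separated by a gap $d'$, Eq.~\eqref{kernel} gives
\begin{equation}
|Z_{12}|,\ |\Gamma_{12}|\le\frac{e^{-d'\im\kappa}}{\sqrt{8\pi|\kappa|d'}}\int|j_1|\,d\br\int|j_2|\,d\br.\label{nogo}
\end{equation}
With conventional pumping, every fixed shape therefore has a coupling $O(d^{-1/2}e^{-d/\ell_0})$, where $\ell_0=1/\im\kappa$. A uniform background can compensate the exponential loss, but the factor $d^{-1/2}$ remains.

To remove both factors, take two identical circular spots and the background
\begin{equation}
p_b=1-\frac{\delta\,(1-b^2)}{1+2b\cos(\vartheta_1+\vartheta_2)+b^2},\qquad 0<b<1.\label{mirror}
\end{equation}
It is nonnegative for $\delta\le(1-b)/(1+b)$. We fix the phase of the radial sources by $\int j_nJ_0(k|\br-\br_n|)\,d\br=2$, so that $\vartheta_n=k|\br-\br_n|+\pi/4$. The dark fringes are ellipses with foci at the two spots, and they narrow as $b\to1$.

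{\it Result 1.} For the pump \eqref{mirror} at $\omega=a$,
\begin{equation}
Z_{12}=\frac{-ib}{\sqrt{1-b^2}}+O(\sqrt D)+o(1),\qquad \beta=b+O(\sqrt D)+o(1),\label{R1}
\end{equation}
where the constants depend on $b$ and the source but not on $d$.

We may choose $b$ close to $1$, then $D$ small, and finally $\delta=2kD/d$. Hence the limit \eqref{limit} is approached to any desired accuracy at every sufficiently large distance.

{\it Proof.} Here $\cG_h^{-1}=-\nabla^2-k^2-c\delta(1-h)$, with the uniformly convergent series
\begin{equation}
1-h=\sum_{l\in\mathbb Z}(-b)^{|l|}e^{il(\vartheta_1+\vartheta_2)}.\label{poisson}
\end{equation}
Put $b'=\sqrt{1-b^2}$, $\zeta=b/(1+b')$, and $\nu=(1-ia)b'$. Then $i\nu=cb'$, $\zeta b=1-b'$, and $\re\nu>0$.

Let $\phi_n^\pm$ be the outgoing and incoming solutions of $(-\nabla^2-k^2)\phi_n^\pm=j_n$. With $r=|\br-\br_n|$, they equal $\frac i2H_0^{(1)}(kr)$ and its conjugate outside the spot, and $\phi_n^+-\phi_n^-=iJ_0(kr)$ everywhere. Let $\chi_n=e^{-\nu\bar r/\ell}$, where $\bar r$ is a fixed smooth function of $r$ that vanishes on the spot and equals $r$ outside a larger disk. For $(n,m)=(1,2)$ and $(2,1)$ we use the trial field
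\begin{equation}
\Phi_n=\chi_n\phi_n^++\zeta\chi_m\phi_m^- .
\end{equation}
It describes a wave that leaves spot $n$ and converges on spot $m$ with amplitude $\zeta$.

Since $\partial_r\phi_n^\pm=\pm ik\phi_n^\pm+O(r^{-3/2})$, we have $(-\nabla^2-k^2)\chi_n\phi_n^\pm=j_n\pm i\nu\delta\chi_n\phi_n^\pm$ up to a term of $L^2$ norm $O(\delta)$. Therefore
\begin{align}
\cG_h^{-1}\Phi_n&=j_n+\zeta j_m+c\delta Y_n,\label{resid}\\
\widetilde Y_n&=(b'-1+h)U_ne^{i\vartheta_n}-\zeta(b'+1-h)U_me^{-i\vartheta_m}+o(1),
\end{align}
with $U_n=(\pi\rho_n)^{-1/2}e^{-\nu\rho_n}$. On inserting Eq.~\eqref{poisson}, the terms with phases $\vartheta_n$ and $-\vartheta_m$ add up to
\begin{equation}
(U_n-U_m)\big[b\,e^{-i\vartheta_m}-(1-b')e^{i\vartheta_n}\big].
\end{equation}
Their norm is $O(\sqrt D)$. Indeed, the region $\rho_1<2D$ contributes $O(D)$ to $\|U_1-U_2\|^2$, and so does its complement, where $|U_1-U_2|\le CD\rho_1^{-3/2}$.

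Up to constants, all other terms have phases $k\ell\Theta_l$, where $\Theta_l=(l+1)\rho_n+l\rho_m$ and $l\ne0,-1$. They are off resonance, because
\begin{equation}
|\nabla\Theta_l|^2-1=2l(l+1)(1+\be_n\cdot\be_m)>0
\end{equation}
away from the segment joining the spots. To any desired $L^2$ accuracy, uniformly in $\delta$, their sum is a finite sum $\sum_lB_l(\bx)e^{ik\ell\Theta_l}$ with smooth $B_l$ compactly supported away from that segment. Subtract
\begin{equation}
c\delta\sum_l\frac{B_l\,e^{ik\ell\Theta_l}}{k^2(|\nabla\Theta_l|^2-1)}
\end{equation}
from $\widetilde\Phi_n$. This cancels the finite sum in $\widetilde Y_n$ up to $O(\delta)$ and, for small $\delta$, leaves $\Phi_n$ unchanged on the spots. Thus Eq.~\eqref{resid} holds with $\|Y_n\|_\delta=O(\sqrt D)+o(1)$.

Solving the two equations \eqref{resid} gives
\begin{equation}
(1-\zeta^2)\,\cG_hj_1=\Phi_1-\zeta\Phi_2-c\delta\,\cG_h(Y_1-\zeta Y_2).
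\end{equation}
For $j=j_n$ or $j_n^*$, the symmetry of $\cG_h$ gives $|(j,\delta\cG_hY)|\le\|\cG_hj\|_\delta\|Y\|_\delta$. The first factor is bounded, by $\cG_h=(1-c\delta\cG_hh)\cG_0$ and Eqs.~\eqref{res} and \eqref{kernel}. The last term thus contributes $O(\sqrt D)+o(1)$ to $Z$ and $\Gamma$. Up to $O(d^{-1/2})$, the remaining field $\Phi_1-\zeta\Phi_2$ equals $-i\zeta J_0$ on spot 2 and $(1-\zeta^2)\phi_1^++i\zeta^2J_0$ on spot 1. The same holds with the spots exchanged. Using $\im(j_n^*,\phi_n^+)=1$ in Eq.~\eqref{Z}, we find within the stated errors
\begin{equation}
Z_{12}=i\Gamma_{12}=\frac{-2i\zeta}{1-\zeta^2}=\frac{-ib}{b'},\qquad
\Gamma_{11}=\Gamma_{22}=\frac{1+\zeta^2}{1-\zeta^2}=\frac1{b'}.\qquad\square
\end{equation}

The mechanism is simple. The ellipses collect the outflow from all directions and refocus it on the partner. As $b\to1$, the loss is confined to the nodes of the standing wave $e^{i\vartheta_1}+e^{-i\vartheta_2}$, and the transfer amplitude $\zeta$ tends to one.

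Sharp fringes are demanding, so we next consider weak ones, $|h|\le\varepsilon$ with $q=|c|\varepsilon<1$. The spots may now have any shape and number, and $D$ need not be small. Define the envelope overlaps $\Omega_{nm}=\int u_nu_m\,d\bx\le1$. They are positive, because each analytic function $f_n$ has finitely many zeros.

{\it Result 2.} Let $\omega=0$.

(i) Every hologram with $|h|\le\varepsilon$ satisfies the first inequality below. One of the two binary holograms $h=\pm\varepsilon\sgn\cos(\vartheta_1+\vartheta_2)$ satisfies the second:
\begin{equation}
|Z_{12}|\le\frac2\pi q\,\Omega_{12}+\frac{q^2}{1-q}+o(1),\qquad
|Z_{12}|\ge\frac2\pi q\,\Omega_{12}-\frac{q^3}{1-q^2}-o(1).\label{R2}
\end{equation}
The binary hologram is therefore optimal to leading order in the contrast.

(ii) Let $Z^0$ be the matrix $Z$ at $h=0$, and put $M=N(N+1)$ and $\Omega=\min\Omega_{nm}$. For small $\delta$, every complex symmetric matrix with entries of modulus at most $\Omega^2/8M^2$ equals $Z-Z^0$ for some hologram.

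{\it Proof.} Expand $\cG_h=\sum_{l\ge0}\cG_0(-c\delta h\cG_0)^l$. By Eq.~\eqref{res}, the term of order $l\ge1$ in $Z_{nm}$ has modulus at most $q^l\|\phi_n\|_\delta\|\phi_m\|_\delta$, and $\|\phi_n\|_\delta\to1$. The first-order term is $-c\int h\widetilde\phi_n\widetilde\phi_m\,d\bx$.

For (i), $Z^0_{12}\to0$ by Eq.~\eqref{nogo}, and
\begin{equation}
\Big|\int h\widetilde\phi_1\widetilde\phi_2\,d\bx\Big|
\le\varepsilon\max_\theta\int u_1u_2|\cos(\vartheta_1+\vartheta_2-\theta)|\,d\bx+o(1)
=\frac2\pi\varepsilon\,\Omega_{12}+o(1).
\end{equation}
The last step is Eq.~\eqref{avg}, which is uniform in $\theta$ by equicontinuity. Summing the higher orders gives the upper bound. By Eq.~\eqref{avg} again, the binary holograms attain this first-order value. The half difference $[Z_{12}(h)-Z_{12}(-h)]/2$ contains only odd orders, which gives the lower bound.

For (ii), take $q=\Omega/4M$ and
\begin{equation}
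h=2\varepsilon\re\sum_{n\le m}w_{nm}e^{-i(\vartheta_n+\vartheta_m)},\qquad |w_{nm}|\le1/M .
\end{equation}
Then $|h|\le\varepsilon$, and Eq.~\eqref{avg} gives $Z_{nm}-Z^0_{nm}=-c\varepsilon[\Omega_{nm}w_{nm}+e_{nm}(w)]$. The error is continuous in $w$ and obeys $|e_{nm}|\le q/(1-q)+o(1)\le\Omega/2M$ uniformly. For a target matrix $Z'$ of the stated size, the map
\begin{equation}
w_{nm}\mapsto-\big[Z'_{nm}/c\varepsilon+e_{nm}(w)\big]/\Omega_{nm}
\end{equation}
sends the set $|w_{nm}|\le1/M$ into itself. Brouwer's theorem gives a fixed point, at which $Z-Z^0=Z'$. $\square$

The range in (ii) is conservative, but it does not shrink with distance, whereas the off-diagonal entries of $Z^0$ vanish. The direct couplings can thus be canceled and replaced by those of any graph, planar or not.

For circular spots, elliptic coordinates give $\rho_1+\rho_2=D\cosh\upsilon$, $d\bx=\rho_1\rho_2\,d\upsilon\,d\varphi$, and $\sqrt{\rho_1\rho_2}\ge(D/2)\sinh\upsilon$. Hence
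\begin{equation}
\Omega_{12}=\frac1\pi\int\frac{e^{-\rho_1-\rho_2}}{\sqrt{\rho_1\rho_2}}\,d\bx
\ge D\int_0^\infty e^{-D\cosh\upsilon}\sinh\upsilon\,d\upsilon=e^{-D}.
\end{equation}
To illustrate the scales, we evaluate the leading asymptotic formulas for the cavity of Ref.~\cite{Wang22} with $k=2\,\mu\mathrm m^{-1}$ and $d=150\,\mu$m, so that $\ell_0\approx52\,\mu$m. Conventional circular spots have $|Z_{12}|\approx(2/\pi kd)^{1/2}e^{-d/\ell_0}\approx0.0025$. A uniform background with $\delta=1/6$ raises this to $0.028$. Adding binary fringes with $q=1/3$, that is, $p_b=0.833\pm0.021$ with a smallest period of $1.6\,\mu$m, gives the lower bound $0.089$ in Eq.~\eqref{R2}. This is about $35$ times the conventional value.

\section{Threshold and spatial coherence enhancement}

We now show that the holographic coupling lowers the threshold, with all modes and energies taken into account. Let the spots be translated and rotated copies of one profile, such as the triangle of Ref.~\cite{Wang22}. Put $\sigma=(\sum_ns_n)^{1/2}$ and
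\begin{equation}
K_h(z)=\sigma\cG_h\sigma,\qquad T(z)=-cK_h(z).
\end{equation}
A stationary mode obeys $\sigma\Psi=QT\sigma\Psi$. The threshold $Q_{\rm th}$ is thus the smallest $Q>0$ for which $1/Q$ is an eigenvalue of $T(z)$ at some real $z$. Compare the linear threshold modes of Ref.~\cite{Khan}.

Let $T^0(z)$, $z>0$, be the same operator for uncoupled spots in a transparent background ($\delta=0$, outgoing waves), and let $Q_0$ be its threshold. In this section we assume that one such spot is {\it single-mode}. By this we mean that $Q_0$ is attained at only one energy $z=k^2$, that the eigenvalue $\lambda(z)$ with $\lambda(k^2)=1/Q_0$ is algebraically simple, and that $\im\lambda'(k^2)\ne0$. The last condition says that the growth rate crosses zero with nonzero slope.

Let $g_n$ be the eigenfunction on spot $n$, normalized so that $j_n=\sigma g_n$ has unit outflow. Since $T^0$ is complex symmetric and $\lambda$ is simple, $(g_n,g_n)\ne0$. The imaginary part of $(g_n^*,T^0g_n)/c=\|g_n\|^2/cQ_0$ is the flux balance $\|g_n\|^2=|c|^2Q_0$. We define
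\begin{equation}
A=\frac{|c|^2Q_0}{|(g_n,g_n)|}=\frac{\int|g_n|^2d\br}{|\int g_n^2\,d\br|}\ge1,\qquad
\theta=\arg\frac{(g_n,g_n)}{c^2}.
\end{equation}

Divide the $\bx$ plane into finitely many cells. In each cell take $h=\varepsilon F(\vartheta_1,\dots,\vartheta_N)$, with a real Riemann integrable $F$ such that
\begin{equation}
|F|\le1,\qquad\langle Fe^{i(\vartheta_n+\vartheta_m)}\rangle=e^{i\theta}w_{nm},\qquad w_{nm}\ge0,\qquad w_{nn}=0.
\end{equation}
The weights may differ from cell to cell. They define the matrix
\begin{equation}
W_{nm}(\omega)=\int w_{nm}\,u_nu_m\,e^{i\omega(\rho_n+\rho_m)}d\bx .
\end{equation}
We take the graph of $W=W(0)$ to be connected and call its largest eigenvalue $\Lambda$.

For a pair of spots, the choice $F=\sgn\cos(\vartheta_1+\vartheta_2-\theta)$ gives $\Lambda=2\Omega_{12}/\pi$. For a honeycomb lattice of bond length $D\ell$, assign each point to its nearest bond $(n,m)$ and use $F=\sgn\cos(\vartheta_n+\vartheta_m-\theta)$ there. Each cell contains a rhombus of area $\sqrt3D^2/2$ on which $\rho_n,\rho_m\le D$. For circular spots this gives $W_{nm}\ge\sqrt3De^{-2D}/\pi^2$ on every bond, whatever the size of the lattice.

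{\it Result 3.} For small $\varepsilon$,
\begin{equation}
Q_0/Q_{\rm th}=1+\varepsilon A\Lambda+O(\varepsilon^2)+o(1),\label{R3}
\end{equation}
with constants independent of $\delta$. If only one spot is pumped in the same hologram, then $Q_0/Q_{\rm th}\le1+O(\varepsilon^2)+o(1)$.

The reduction is therefore caused by the coupling, and it survives at infinite spacing. It vanishes in a uniform background.

{\it Proof. Step 1: locating the threshold.} The expansion of $\cG_h$ and Eq.~\eqref{kernel} give, for all real $z$,
\begin{equation}
\|K_h-K_0\|\le\frac{q}{4(1-q)}\int\sigma^2d\br=O(\varepsilon).
\end{equation}
The blocks of $K_0$ between different spots vanish uniformly in $z$, because $|\kappa|\ge\sqrt\delta$ and the distances grow as $1/\delta$.

Suppose $T(z)$ has a real eigenvalue $t\ge1/Q_0$ with unit eigenfunction $g$. Then $\re(g^*,K_hg)=-at/|c|^2\le-a/|c|^2Q_0$. For small $\varepsilon$ this excludes $z\le0$, where $\re\cG_0\ge0$ in Fourier space. It also excludes small positive $z$. Indeed, as $\kappa\to0$, $\re G_0$ differs on each spot by a vanishing amount from $-[\ln(|\kappa|r/2)+\gamma_E]/2\pi$, with $\gamma_E$ Euler's constant, and this expression is even in $z$. Large $z$ is excluded because $\|K_0\|\to0$ by Eq.~\eqref{kernel}.

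So $z$ lies in a fixed compact interval of $(0,\infty)$, on which $T=T^0+O(\varepsilon)+o(1)$ and $t$ is bounded. There $t-T^0(z)$ is invertible except at $(z,t)=(k^2,1/Q_0)$. By compactness, $(z,t)$ lies in any prescribed neighborhood of this point once $\varepsilon$ and $\delta$ are small.

{\it Step 2: reduction to $N$ amplitudes.} In this neighborhood $\lambda(z)$ is an isolated semisimple eigenvalue of $T^0(z)$, with eigenfunctions $g_n(z)$ and projector $\Pi^0=\sum_ng_n(g_n,\cdot)/(g_n,g_n)$. Let $\Pi$ be the corresponding spectral projector of $T$. It obeys $\Pi=\Pi^0+O(\|T-T^0\|)$~\cite{Kato}. The identity $\Pi^0T\Pi=\lambda\Pi^0\Pi+\Pi^0(T-T^0)\Pi$ shows that $T$, restricted to the range of $\Pi$, is similar to the matrix
\begin{equation}
\mathcal T_{nm}=\lambda(z)\delta_{nm}+\frac{c^2}{(g_n,g_n)}\int h\widetilde\phi_n\widetilde\phi_m\,d\bx+O(\varepsilon^2)+o(1).\label{red}
\end{equation}
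Here $\phi_n=\cG_0\sigma g_n(z)$, and $\mathcal T$ is continuous in $z$. For bounded $\omega$, Eqs.~\eqref{far} and \eqref{avg} turn this into
\begin{equation}
Q_0\mathcal T=1+\varepsilon AW(\omega)+O(\varepsilon^2)+o(1).\label{red2}
\end{equation}

{\it Step 3: upper bound on $t$.} Take a sequence of real eigenvalues $t\ge1/Q_0$ with $\delta\to0$. If $\omega$ stays bounded, then $|W_{nm}(\omega)|\le W_{nm}$ implies $\|W(\omega)\|\le\Lambda$. Hence $Q_0t\le1+\varepsilon A\Lambda+O(\varepsilon^2)+o(1)$.

Otherwise, pass to a subsequence on which $|\omega|\to\infty$ and $k'=\sqrt z$ converges. By Step 1 we may assume $|k'-k|<k/4$. As in Eq.~\eqref{far}, $\widetilde\phi_n$ is a fixed $L^2$ function times $e^{ik'\ell\rho_n}$, up to $o(1)$. Each Fourier harmonic of $F$ then contributes to Eq.~\eqref{red} an integral of the first type in Eq.~\eqref{avg}. In it, $\xi_n/\ell$ equals $k'$ or $2k'$ plus a multiple of $k$, so
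\begin{equation}
|\boldsymbol\xi|\ge\ell|k'-k|=\frac{2k|\omega|}{k+k'}\to\infty .
\end{equation}
These integrals vanish. The second limit in Eq.~\eqref{avg} makes the error of replacing $F$ by a trigonometric polynomial arbitrarily small. Thus $t=\lambda(z)+O(\varepsilon^2)+o(1)$. Since $t$ is real and $\im\lambda'(k^2)\ne0$, we get $z-k^2=O(\varepsilon^2)+o(1)$, and so $Q_0t=1+O(\varepsilon^2)+o(1)$.

For a single spot the same argument applies with $W=0$.

{\it Step 4: attaining the bound.} By the Perron-Frobenius theorem, $\Lambda$ is simple and has a positive unit eigenvector $v$. It continues to an eigenvalue $\Lambda+i\tau\omega+O(\omega^2)$ of $W(\omega)$, where
\begin{equation}
\tau=\sum_{n,m}v_nv_m\int w_{nm}u_nu_m(\rho_n+\rho_m)\,d\bx>0 .
\end{equation}
By Eq.~\eqref{red2}, the matrix $(Q_0\mathcal T-1)/\varepsilon A$ has an eigenvalue $\Lambda+i\tau\omega+O(\omega^2+\varepsilon)+o(1)$ that is continuous in $\omega$. For a large constant $C$, its imaginary part has opposite signs at $\omega=\pm C\varepsilon$. It is therefore real at some intermediate $\omega$, where $Q_0t=1+\varepsilon A\Lambda+O(\varepsilon^2)+o(1)$. $\square$

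To obtain the coherence, we add the white noise of the truncated Wigner approximation~\cite{Wouters09,Wang22}, whose strength is proportional to $1+p(\br)$. This includes the extra noise that the background pump generates. Below threshold we treat the fluctuations linearly. The spot amplitudes $\psi_n=(j_n,\Psi)$ then have the cross-spectral density and spectral degree of coherence
\begin{equation}
S_{nm}\propto\int(1+p)X_n^*X_m\,d\br,\qquad X_n=(H-E)^{-1}j_n,\qquad
\mu_{nm}=\frac{S_{nm}}{\sqrt{S_{nn}S_{mm}}}.\label{S}
\end{equation}

{\it Result 4.} Fix $y>\Lambda$ and pump at $Q=Q_0/(1+\varepsilon Ay)$, which is below threshold for small $\varepsilon$ and $\delta$. At $z=k^2$,
\begin{equation}
\mu_{nm}=\frac{[(y-W)^{-2}]_{nm}}{\sqrt{[(y-W)^{-2}]_{nn}\,[(y-W)^{-2}]_{mm}}}+O(\varepsilon)+o(1).\label{R4}
\end{equation}
For $h=0$ at the same $Q$, $\mu_{nm}\to0$ for all $n\ne m$.

{\it Proof.} From $(H-E)\cG_h\sigma=\sigma(1-QT)$ we get $X_n=\cG_h\sigma(1-QT)^{-1}g_n$. The inverse of $1-QT$ is bounded on the kernel of $\Pi$ and is given by Eq.~\eqref{red2} on its range. Hence
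\begin{equation}
\varepsilon A(1-QT)^{-1}g_n=\sum_m[(y-W)^{-1}]_{mn}\,g_m+O(\varepsilon)+o(1).
\end{equation}
The operator $\sqrt\delta\,\cG_h\sigma$ is bounded and differs from $\sqrt\delta\,\cG_0\sigma$ by $O(\varepsilon)$. So $\varepsilon A\widetilde X_n$ is the same combination of the $\widetilde\phi_m$, with the same errors. By Eq.~\eqref{avg}, the $\widetilde\phi_m$ become orthonormal as $\delta\to0$. Finally, $1+p=2+O(\delta)+Q\sigma^2$. The last term contributes only $O(\delta)$ to $\varepsilon^2\delta S_{nm}$, because $K_h$ is bounded. This proves Eq.~\eqref{R4}.

For $h=0$ we have $Tg_n=g_n/Q_0+o(1)$. Then $\widetilde X_n$ is proportional to $\widetilde\phi_n+o(1)$, and $\mu_{nm}\to0$. $\square$

For a pair of spots the leading term is $\mu_{12}=2y\Lambda/(y^2+\Lambda^2)$. It equals $0.8$ at $y=2\Lambda$, however distant the spots are. On the honeycomb lattice, the series of $(y-W)^{-2}$ in powers of $W$ shows that the leading term is positive for every pair of sites. It tends to $1$ for every pair as $y\to\Lambda$, because the positive eigenvector $v$ then dominates. Since $W$ does not depend on $\ell$, coherence extends over the same number of sites as the lattice is dilated. Spot shaping alone, at a fixed margin below threshold, loses even nearest-neighbor coherence in this limit.

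\section{Conclusions}

A subthreshold pump hologram changes the distance law of ballistic polariton coupling, whereas a shaped spot changes only its prefactor. Confocal elliptical fringes approach the largest normalized dissipative coupling that any subthreshold background allows. Weak holograms already give independently programmable couplings, a lower threshold, and spatial coherence, none of which vanish as the spacing grows.

The method has costs. The background must cover an area of at least order $\ell^2$, so the integrated pump power is much larger than for isolated spots. Fringes of period $\pi/k$ must survive exciton diffusion. The bandwidth is of order $\delta$, so disorder must not dephase the outflow over the length $\ell$.

Our results are asymptotic in $k\ell$ and concern the low-density regime. Results 3 and 4 also assume a single-mode spot. We have not calculated the equal-time coherence length above threshold that was simulated in Ref.~\cite{Wang22}. That quantity, and the best hologram for a saturated condensate, are natural subjects for numerical and experimental work.

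\end{document}
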